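\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title[Commensurability of fiber bundles over surfaces]{Commensurability classification of fiber bundles over closed orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$ and $G$ an arbitrary group. We classify the homomorphisms $\pi_1(\Sigma_g)\to G$ up to homeomorphisms and finite coverings of the surface. The complete invariants are the commensurability class of the image and the rational fundamental class divided by $2g-2$. This extends to fiber bundles over $\Sigma_g$ with any fiber, provided that the monodromy is not injective or the structure group has finitely generated fundamental group. In particular, two surface bundles with surjective monodromy and fiber genus at least $3$ have a common finite covering if and only if they have the same fiber genus and the same ratio of the signature to the Euler characteristic. As an application, we show that every such bundle of fiber genus $h$ whose signature satisfies $0<\sigma\leq 16(g-1)/(3h+22)$ is finitely covered by a Kodaira fibration.
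\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ denote a closed connected oriented surface of genus $g$, and $\M_g$ its mapping class group. In this paper we determine when two fiber bundles over such surfaces become isomorphic after finite coverings of the bases.

Bundles over surfaces are a basic source of examples in complex and symplectic geometry. Kodaira fibrations show that the signature is not multiplicative, and Thurston's non-K\"ahler symplectic manifold \cite{Th76} is a torus bundle. Orientable $T^2$-bundles were classified by Sakamoto--Fukuhara \cite{SF83} over the torus and by Kasuya--Noda \cite{KN24} over every $\Sigma_g$. The key fact in \cite{KN24} is that a homomorphism $\pi_1(\Sigma_g)\to PSL(2;\Z)$ is determined by its image, up to homeomorphisms of $\Sigma_g$. Kasuya and Noda also show that every orientable $T^2$-bundle over $\Sigma_g$ with $g\geq 1$ is a fiber connected sum of bundles over tori, and that any two with surjective monodromy are isomorphic.

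For other fibers, one has to understand epimorphisms $\rho\colon\pi_1(\Sigma_g)\to G$ onto other groups. These have a second invariant, the class $\rho_*[\Sigma_g]\in H_2(G;\Z)$. It is a complete invariant when $G$ is a free group (Zieschang \cite{Zi64}), when $G$ is an orientable surface group (Gabai--Kazez \cite{GK87}), and when $G$ is finite and $g$ is large (Dunfield--Thurston \cite{DT06}). In general it is not complete, even for finite groups (\cite{Li86}, see also \cite{FP20}). Moreover, the isomorphism problem is already unsolvable for extensions of surface groups by $\Z^4$ (\cite{Zm85}, see also \cite{Le08}).

The closest earlier result for an arbitrary group is the stable classification of Livingston \cite{Li85} and Zimmermann \cite{Zm87}: epimorphisms with the same class become equivalent after adding enough handles with trivial monodromy. Adding such handles changes the geometry of a bundle, however. For instance, it changes the ratio of a nonzero signature to the Euler characteristic. Our first theorem says that finite unbranched coverings can be used instead.

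Let $X$ be a connected CW complex. Two maps $f_i\colon\Sigma_{g_i}\to X$ ($i=1,2$) are \emph{equivalent}, written $f_1\cong f_2$, if $f_1$ is homotopic to $f_2\circ\varphi$ for an orientation preserving homeomorphism $\varphi$. They are \emph{commensurable} if $f_1\circ p_1\cong f_2\circ p_2$ for some finite coverings $p_i$ of $\Sigma_{g_i}$. Unless stated otherwise, coverings are connected and unbranched, and carry the induced orientations. For $f\colon\Sigma_g\to X$ we put $[f]=f_*[\Sigma_g]$ and, when $g\geq2$,
\[ c(f)=\frac{[f]}{2g-2}\in H_2(X;\Q). \]

\begin{theorem}\label{full}
Suppose that $f_i\colon\Sigma_{g_i}\to X$ $(g_i\geq2,\ i=1,2)$ are $\pi_1$-surjective and not $\pi_1$-injective. Then they are commensurable if and only if $c(f_1)=c(f_2)$. In this case, the coverings can be chosen so that $f_i\circ p_i$ is still $\pi_1$-surjective.
\end{theorem}

The range of the invariant can also be determined. For $a\in H_2(X;\Q)$, let
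\[ \|a\|=\inf\Big\{\frac{2g-2}{m}\ \Big|\ f\colon\Sigma_g\to X,\ g\geq2,\ m\in\Z_{>0},\ [f]=ma\Big\} \]
be its Gromov--Thurston seminorm.

\begin{theorem}\label{range}
If $\pi_1(X)$ is finitely generated, then $c$ is a bijection from the set of commensurability classes of maps as in Theorem~\ref{full} onto the open unit ball $\{a\in H_2(X;\Q)\mid\|a\|<1\}$.
\end{theorem}

Next we remove the surjectivity. For a based map $f\colon\Sigma_g\to X$ with $g\geq 2$, let $G(f)\leq\pi_1(X)$ be the image of $f_*$. A subgroup $H\leq G(f)$ of finite index determines a covering $X_H$ of $X$, and $f_*^{-1}(H)$ determines a finite covering $\Sigma_H$ of $\Sigma_g$. Let $f_H\colon\Sigma_H\to X_H$ be the based lift of $f$, and put
\[ c_H(f)=c(f_H)\in H_2(X_H;\Q). \]
For $x\in\pi_1(X)$, let $x\cdot f$ be the based map obtained from $f$ by dragging the image of the base point along $x$, so that $G(x\cdot f)=xG(f)x^{-1}$. The main theorem is the following.

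\begin{theorem}\label{main}
Let $f_i\colon\Sigma_{g_i}\to X$ $(g_i\geq2,\ i=1,2)$ be based maps. Suppose that one of them is not $\pi_1$-injective, or that $\pi_2(X)$ is a finitely generated abelian group. Then $f_1$ and $f_2$ are commensurable if and only if there exists $x\in\pi_1(X)$ satisfying the following conditions:
\begin{enumerate}
\item $H=G(f_1)\cap G(x\cdot f_2)$ has finite index in both $G(f_1)$ and $G(x\cdot f_2)$.
\item $c_H(f_1)=c_H(x\cdot f_2)$.
\end{enumerate}
\end{theorem}

The hypothesis cannot be dropped (Remark~\ref{counter}). It always holds for $X=K(G,1)$, so the theorem covers all homomorphisms to all groups. Taking for $X$ the classifying space of a structure group, we obtain the classification of fiber bundles up to finite coverings of the base. It applies to every bundle with fiber $\Sigma_h$ and to every affine $T^n$-bundle; the latter case is written out in Theorem~\ref{torus}. We also obtain a virtual form of the decomposition theorem of \cite{KN24} for an arbitrary target.

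\begin{corollary}\label{handlebody}
Let $f\colon\Sigma_g\to X$ be a based map with $g\geq2$. There is a finite covering $p$ such that $f\circ p$ extends to a handlebody if and only if $c_{G(f)}(f)=0$. If this holds for the classifying map of a bundle, then its pullback by some finite covering is a fiber connected sum of products of $S^1$ with mapping tori.
\end{corollary}

For an oriented $\Sigma_h$-bundle $\xi$ over $\Sigma_g$ with $g,h\geq2$ and total space $E$, we call $\mu(\xi)=\sigma(E)/\chi(E)$ the \emph{slope}. Let $t_h$ be the supremum of the slopes of all such bundles with fiber genus $h$. For $h\geq3$ we have $0<t_h\leq 1/2$ (\cite{Me73,Ko98}).

\begin{theorem}\label{surface}
Let $\xi_i$ $(i=1,2)$ be oriented $\Sigma_{h_i}$-bundles over closed oriented surfaces, with $h_i\geq3$ and with monodromy group $\M_{h_i}$. Then the following conditions are equivalent:
\begin{enumerate}
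\item The pullbacks of $\xi_1$ and $\xi_2$ by some finite coverings of the bases are isomorphic.
\item The total spaces have a common finite covering as oriented manifolds.
\item $h_1=h_2$ and $\mu(\xi_1)=\mu(\xi_2)$.
\end{enumerate}
The slopes of such bundles of fiber genus $h$ are exactly the rational numbers in $(-t_h,t_h)$.
\end{theorem}

Finally, we compare symplectic and complex geometry. Each bundle in Theorem~\ref{surface} has a symplectic total space \cite{Th76}. A \emph{Kodaira fibration} is a holomorphic submersion from a compact complex surface onto a curve, with connected fibers that are not all isomorphic. Many surface bundles admit no complex structure (\cite{Ko99,Ba12}). We say that a bundle is \emph{virtually Kodaira} if its pullback by some finite covering of the base is isomorphic to a Kodaira fibration. For surjective monodromy and a given fiber genus, this property turns out to depend only on the slope.

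\begin{theorem}\label{kodaira}
For each $h\geq3$, there is a constant $s_h$ with
\[ \frac{4}{(h-1)(3h+22)}\leq s_h\leq\frac13 \]
such that the following hold for every oriented $\Sigma_h$-bundle $\xi$ over $\Sigma_g$ with monodromy group $\M_h$ and total space $E$:
\begin{enumerate}
\item If $0<\mu(\xi)<s_h$, then $\xi$ is virtually Kodaira.
\item If $\mu(\xi)\leq0$ or $\mu(\xi)>s_h$, then $\xi$ is not virtually Kodaira.
\item If $0<\sigma(E)\leq 16(g-1)/(3h+22)$, then $\xi$ is virtually Kodaira.
\end{enumerate}
\end{theorem}

The same method gives surface bundles that admit no complex structure but are finitely covered by projective surfaces (Theorem~\ref{noncomplex}). We do not determine $s_h$, and we give no bound on the degrees of the coverings.

The proof of Theorem~\ref{full} has two steps. First, a single nontrivial element of the kernel is enough to produce two trivial handles in a finite covering. Here we use Scott's theorem \cite{Sc78}; its use to compress a non-injective surface in a covering is well known (see \cite{Ca08}). Secondly, the handles needed in the stable classification are not consumed by it. Unwrapping one trivial handle gives many copies of the rest of the surface, each carrying the other trivial handle. We pool these handles and use them to convert the copies one at a time.

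The remaining sections are arranged as follows.
\begin{itemize}
\item In \S2, we collect facts on connected sums, stabilization and coverings. In \S3, we prove Theorems~\ref{full}--\ref{main} and Corollary~\ref{handlebody}.
\item In \S4, we pass to fiber bundles and treat torus bundles. In \S5, we prove Theorem~\ref{surface}.
\item In \S6, we give the applications to complex structures.
\end{itemize}

\section{Preliminaries}

We fix a base point $x_0\in X$. A map from a surface to $X$ is called \emph{full} if it is $\pi_1$-surjective. The \emph{genus} of a map means that of its domain.

\subsection{Connected sums}
For based maps $f\colon\Sigma\to X$ and $f'\colon\Sigma'\to X$, we define $f\cs f'$ to be the composition
\[ \Sigma\cs\Sigma'\longrightarrow\Sigma\vee\Sigma'\xrightarrow{\ f\vee f'\ }X, \]
where the first map collapses the connecting circle, on which we put the base point. Up to \emph{based equivalence}, that is, based orientation preserving homeomorphisms and based homotopies, this operation is well defined, commutative and associative. The genus and the class $[f]$ are additive, and $G(f\cs f')$ is generated by $G(f)$ and $G(f')$. We write $mf$ for the connected sum of $m$ copies of $f$.

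For $x\in\pi_1(X)$, let $T_x\colon S^1\times S^1\to X$ be the projection to one factor followed by a loop representing $x$. The constant map of the torus is denoted by $T$ and called a \emph{trivial handle}.

\begin{prop}\label{based}
If $f$ and $f'$ are equivalent full based maps, then $f\cs u\cong f'\cs u$ for any based map $u$ of a surface.
\end{prop}
\begin{proof}
It suffices to show that $f$ and $f'$ are based equivalent. Take a homotopy from $f$ to $f'\circ\varphi$, where we may assume that $\varphi$ is based. The track of the base point is a loop in $X$, and it represents $(f'\circ\varphi)_*(\gamma)$ for some loop $\gamma$ in the domain. Modify $\varphi$ by an isotopy that pushes the base point along $\gamma^{-1}$. The new homotopy has a null-homotopic track, so it can be deformed to a based homotopy.
\end{proof}

\begin{prop}\label{cyclic}
For any based map $f$ and any $m\geq1$, there is an $m$-fold covering $p$ with $(f\cs T)\circ p\cong mf\cs T$.
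\end{prop}
\begin{proof}
The domain of $f\cs T$ is a torus in which one disk has been replaced by the punctured domain of $f$, and the map is constant on the rest of the torus. In an $m$-fold cyclic covering of the torus, $m$ disjoint disks are replaced in this way.
\end{proof}

\subsection{Stable equivalence}
The next result is due to Livingston \cite{Li85} and Zimmermann \cite{Zm87} for aspherical $X$ (see also \cite{DT06,FP20}). We recall the argument, since we need it for every $X$.

\begin{prop}\label{stable}
Let $f_1$ and $f_2$ be full based maps of the same genus with $[f_1]=[f_2]$ in $H_2(X;\Z)$. Then $f_1\cs NT\cong f_2\cs NT$ for some $N\geq1$.
\end{prop}
\begin{proof}
Let $S_i$ be the domain of $f_i$. The oriented bordism group $\Omega_2(X)$ is isomorphic to $H_2(X;\Z)$. Hence $f_1\sqcup f_2$ extends to a map $F\colon W\to X$ of a compact oriented $3$-manifold with $\partial W=(-S_1)\sqcup S_2$. By taking connected sums, we may assume that $W$ is connected. A Heegaard splitting gives $W=W_1\cup_SW_2$, where $W_i$ is obtained from $S_i\times[0,1]$ by attaching $1$-handles inside a disk of $S_i\times\{1\}$. The number $N$ of handles is the same for $i=1,2$, and we may assume $N\geq1$.

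The space $W_i$ deformation retracts to the wedge of $S_i=S_i\times\{0\}$ with circles $t_1,\dots,t_N$. Let $\gamma$ be a loop in $S_i\times\{1\}$. Dragging one foot of the $j$-th handle around $\gamma$, away from the other feet, gives a homeomorphism of $W_i$. It is the identity on $S_i$, multiplies $t_j$ by $\gamma^{\pm1}$, and fixes the other $t_k$. Since $f_i$ is full, there is a composition $\psi$ of such homeomorphisms for which $F\circ\psi$ is null-homotopic on every $t_j$.

Thus $F\circ\psi$ is homotopic to $f_i\circ r$, where $r\colon W_i\to S_i$ is the retraction collapsing the handles. Restricting to $S$, we obtain $F|_S\cong f_i\cs NT$ for both $i=1$ and $i=2$.
\end{proof}

\subsection{Finite coverings}

\begin{prop}\label{transfer}
Let $f$ be a based map of genus at least $2$.
\begin{enumerate}
\item If $p$ is a based finite covering and $H$ has finite index in $G(f\circ p)$, then $c_H(f\circ p)=c_H(f)$.
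\item Let $H'\leq H\leq G(f)$ have finite index, and let $q\colon X_{H'}\to X_H$ be the covering. Then $q_*c_{H'}(f)=c_H(f)$, and the transfer of $q$ sends $c_H(f)$ to $[H:H']\,c_{H'}(f)$.
\end{enumerate}
\end{prop}
\begin{proof}
Composing a map with a covering of degree $m$ multiplies both its class and the Euler characteristic by $m$, so it does not change $c$. Now $(f\circ p)_H$ and $q\circ f_{H'}$ are both compositions of $f_H$ with finite coverings. This gives (1) and the first half of (2). The second half holds because $\Sigma_{H'}\to\Sigma_H$ is the pullback of $q$ by $f_H$.
\end{proof}

Let $\D$ be the Poincar\'e disk, and write $\Sigma_g=\D/\pi$ for $g\geq2$.

\begin{theorem}[Scott \cite{Sc78}]\label{scott}
Let $\Lambda\leq\pi$ be a finitely generated subgroup and $P\subset\D/\Lambda$ a compact subset. Then there is a subgroup $\pi'\leq\pi$ of finite index containing $\Lambda$ such that $\D/\Lambda\to\D/\pi'$ is injective on $P$.
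\end{theorem}

\section{Classification of maps $\Sigma_g\to X$}

\subsection{Trivial handles in a finite covering}
By a \emph{half-plane} we mean the closure in $\overline{\D}$ of one side of a complete geodesic.

\begin{prop}\label{pingpong}
Let $K$ be a nontrivial normal subgroup of $\pi$, let $x\in\pi$, and let $D^-$ and $D^+$ be disjoint half-planes. Then some $y\in xK$ maps the closure of $\overline{\D}\setminus D^-$ into $D^+$.
\end{prop}
\begin{proof}
All nontrivial elements of $\pi$ are hyperbolic. The attracting fixed points of elements of $K$ form a nonempty $\pi$-invariant subset of $\partial\D$, which is therefore dense. The same set is the set of repelling fixed points.

Take $k\in K$ whose repelling fixed point lies in the interior of the arc $D^-\cap\partial\D$, and let $z$ be its attracting fixed point. Next take $l\in K$ whose attracting fixed point $z'$ lies in the interior of $D^+\cap\partial\D$, and whose repelling fixed point is not $xz$. This is possible because there are infinitely many choices for $z'$, and distinct axes of elements of $\pi$ have no common endpoint.

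As $n\to\infty$, the maps $xk^n$ converge uniformly to $xz$ on the closure of $\overline{\D}\setminus D^-$, and the maps $l^n$ converge uniformly to $z'$ on a neighborhood of $xz$. Hence $y=l^nxk^n\in xK$ has the required property for large $n$.
\end{proof}

\begin{prop}\label{handles}
Let $f\colon\Sigma_g\to X$ $(g\geq2)$ be full and not $\pi_1$-injective. Then there are a finite covering $p$ and a full map $u$ such that $f\circ p\cong u\cs2T$.
\end{prop}
\begin{proof}
Put $K=\ker f_*$. Let $x_1=\dots=x_4=1$, and let $x_5,\dots,x_r$ generate $\pi$. Choose $2r$ pairwise disjoint half-planes which appear around $\partial\D$ in the cyclic order
\[ D_1^-,D_2^-,D_1^+,D_2^+,\ D_3^-,D_4^-,D_3^+,D_4^+,\ D_5^-,D_5^+,\dots,D_r^-,D_r^+. \]
Proposition~\ref{pingpong} gives $y_j\in x_jK$ for each pair $D_j^\pm$. Replace $D_j^+$ by the image under $y_j$ of the closure of $\overline{\D}\setminus D_j^-$. This preserves the disjointness and the cyclic order.

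Now $\Lambda=\langle y_1,\dots,y_r\rangle$ is a Schottky group, with the complement of the half-planes as a fundamental domain. Therefore $\D/\Lambda$ is the interior of a disk with $r$ bands, attached in the above order. The disk and the first four bands give a compact subsurface $P\subset\D/\Lambda$ of genus $2$ with one boundary component, and
\[ \pi_1(P)=\langle y_1,\dots,y_4\rangle\leq K. \]

By Theorem~\ref{scott}, $P$ embeds in the domain of a finite covering $p\colon\D/\pi'\to\Sigma_g$ with $\Lambda\leq\pi'$. The map $f\circ p$ is full, since $\Lambda K=\pi$. Its restriction to $P$ is null-homotopic, since it is trivial on $\pi_1(P)$ and $P$ is homotopy equivalent to a graph. So we may deform $f\circ p$ to send $P$ to $x_0$. Then it has the form $u\cs2T$, and $u$ is full because $G(u)=G(u\cs2T)$.
\end{proof}

\subsection{The non-injective case}

\begin{proof}[{\bf Proof of Theorem~\ref{full}}]
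Equivalences and finite coverings do not change $c$, so the condition is necessary.

Suppose that $c(f_1)=c(f_2)$. By Proposition~\ref{handles}, we may assume that
\[ f_i=v_i\cs T,\qquad v_i=u_i\cs T, \]
where $u_i$ is full. Let $k_i\geq1$ be the genus of $v_i$. Then $c(f_i)=[v_i]/2k_i$. Hence $k_2[v_1]-k_1[v_2]$ is a torsion element of $H_2(X;\Z)$; let $m$ be its order. The maps
\[ (mk_2)v_1\quad\text{and}\quad(mk_1)v_2 \]
have the same genus $mk_1k_2$ and the same integral class. Each has a summand $T$, so we can write them as $w_1\cs T$ and $w_2\cs T$. Here $w_1$ and $w_2$ are full, and again have the same genus and the same integral class. By Proposition~\ref{stable}, there is $N\geq1$ with
\begin{equation}\label{one}
w_1\cs NT\cong w_2\cs NT.
\end{equation}

For $0\leq j<N$, take the connected sum of both sides of \eqref{one} with $N-j-1$ copies of $w_1$, $j$ copies of $w_2$, and one more $T$. By Proposition~\ref{based},
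\[ (N-j)w_1\cs jw_2\cs(N+1)T\ \cong\ (N-j-1)w_1\cs(j+1)w_2\cs(N+1)T. \]
Combining these $N$ equivalences, we obtain $N(w_1\cs T)\cs T\cong N(w_2\cs T)\cs T$, that is,
\begin{equation}\label{common}
(Nmk_2)v_1\cs T\ \cong\ (Nmk_1)v_2\cs T.
\end{equation}
By Proposition~\ref{cyclic}, the two sides are obtained from $f_1$ and $f_2$ by finite coverings. Both sides are full.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{range}}]
By Theorem~\ref{full}, it remains to determine the image of $c$.

Let $f$ be full and not $\pi_1$-injective. By Propositions~\ref{handles} and~\ref{cyclic}, it is commensurable to $v\cs T$ for some $v$ of genus $k\geq2$. Then $[v]=2k\,c(f)$, and hence $\|c(f)\|\leq(2k-2)/2k<1$.

Conversely, let $\|a\|<1$. Take $f_0\colon\Sigma_{g_0}\to X$ with $g_0\geq2$, $[f_0]=ma$ and $2g_0-2<m$. Let $x_1,\dots,x_r$ generate $\pi_1(X)$. Choose $n$ so large that $k=n(m-2g_0+2)-r$ is positive, and let $p$ be a covering of $\Sigma_{g_0}$ of degree $2n$. Then
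\[ f=(f_0\circ p)\cs T_{x_1}\cs\cdots\cs T_{x_r}\cs kT \]
is full and not $\pi_1$-injective. Its class is $2nma$ and its domain has Euler characteristic $-2nm$. Thus $c(f)=a$.
\end{proof}

\subsection{The injective case}

\begin{prop}\label{injective}
Let $f_i\colon\Sigma_{g_i}\to X$ $(g_i\geq2)$ be full maps with $c(f_1)=c(f_2)$, and suppose that $f_1$ is $\pi_1$-injective. Then $\|c(f_1)\|=1$ and $f_2$ is $\pi_1$-injective. If moreover $M=\pi_2(X)$ is a finitely generated abelian group, then $f_1$ and $f_2$ are commensurable.
\end{prop}
\begin{proof}
Put $\Sigma=\Sigma_{g_1}$ and $\pi=\pi_1(\Sigma)\cong\pi_1(X)$. Since $\Sigma$ is aspherical, there is $r\colon X\to\Sigma$ with $r\circ f_1\simeq\mathrm{id}$. If $f\colon\Sigma_g\to X$ satisfies $[f]=m\,c(f_1)$, then $r\circ f$ has degree $m/(2g_1-2)$. Kneser's inequality \cite{Kn30} states that a map $\Sigma_g\to\Sigma_{g_1}$ of degree $d>0$ has $g-1\geq d(g_1-1)$. So $2g-2\geq m$, with equality for $f=f_1$. Hence $\|c(f_1)\|=1$, and $f_2$ is $\pi_1$-injective by Theorem~\ref{range}.

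It follows that $r\circ f_2$ is a homotopy equivalence of positive degree, so it is homotopic to an orientation preserving homeomorphism. We may thus assume that $f_1$ and $f_2$ are both defined on $\Sigma$ and agree on its $1$-skeleton. Let
\[ \delta\in H^2(\Sigma;M)\cong M_\pi \]
be their difference class, with local coefficients. The Hurewicz map $M_\pi\to H_2(X;\Z)$ sends $\delta$ to the torsion element $[f_1]-[f_2]$. This map is injective, by the exact sequence
\[ 0=H_3(\pi;\Z)\to M_\pi\to H_2(X;\Z). \]
Hence $m\delta=0$ for some $m\geq1$. It suffices to find a finite covering $p$ with $p^*\delta=0$, for then $f_1\circ p\simeq f_2\circ p$.

Every class in $H^1$ or $H^2$ of $\Sigma$ with finite coefficients vanishes in a finite covering. Indeed, we may first make the coefficient system trivial. Then a class in $H^1$ is a homomorphism to a finite group, and a class in $H^2$ is killed by any covering of degree divisible by its order.

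Let $M_0$ be the torsion subgroup of $M$, and put $\overline M=M/M_0$. The image of $\delta$ in $H^2(\Sigma;\overline M)$ is the Bockstein of a class in $H^1(\Sigma;\overline M/m\overline M)$, so it vanishes in a finite covering. There the pullback of $\delta$ comes from a class with coefficients in the finite module $M_0$, so it vanishes in a further finite covering.
\end{proof}

\subsection{The general case}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Suppose that $f_1$ and $f_2$ are commensurable. Then $f_1\circ p_1\simeq f_2\circ p_2$ for finite coverings $p_i$ with a common domain. After isotopies of $\Sigma_{g_i}$, we may assume that the $p_i$ are based. The track of the base point gives $x\in\pi_1(X)$ such that $f_1\circ p_1$ and $(x\cdot f_2)\circ p_2$ are based homotopic. Their common image $H'$ has finite index in $G(f_1)$ and in $G(x\cdot f_2)$, which proves (1). By Proposition~\ref{transfer}, we have $c_{H'}(f_1)=c_{H'}(x\cdot f_2)$, and projecting to $X_H$ gives (2).

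Conversely, assume (1) and (2). The lifts $(f_1)_H$ and $(x\cdot f_2)_H$ are full maps to $X_H$ with the same invariant $c$. Passing to these lifts changes neither the kernels on $\pi_1$ nor the group $\pi_2$. If neither lift is $\pi_1$-injective, they are commensurable by Theorem~\ref{full}. Otherwise both are $\pi_1$-injective by Proposition~\ref{injective}. In that case $\pi_2(X)$ is finitely generated by hypothesis, and the same proposition shows that they are commensurable. Composing with $X_H\to X$ finishes the proof.
\end{proof}

\begin{remark}\label{counter}
Let $Y=S^2\cup_2e^3$ and $X=\Sigma_g\vee Y$. Let $f_1\colon\Sigma_g\to X$ and $s\colon S^2\to X$ be the inclusions, and put $f_2=f_1\cs s$. These maps satisfy (1) and (2) with $x=1$. For $H$ of finite index, $X_H$ is a surface with several copies of $Y$ attached. In each summand $H_2(Y;\Z)=\Z/2$, the class $[(f_1)_H]$ is zero and the class $[(f_2)_H]$ is not. Every finite covering of $\Sigma_g$ is of the form $\Sigma_H$ here, so $f_1$ and $f_2$ are not commensurable.
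\end{remark}

\begin{proof}[{\bf Proof of Corollary~\ref{handlebody}}]
Suppose that $f\circ p$ extends to a handlebody, and put $H=G(f\circ p)$. The boundary of a handlebody carries its fundamental group, so the extension lifts to $X_H$. Hence $c_H(f)=0$, and $c_{G(f)}(f)=0$ by Proposition~\ref{transfer}.

For the converse, we replace $X$ by $X_{G(f)}$, so that $f$ is full and $c(f)=0$. By Proposition~\ref{injective}, $f$ is not $\pi_1$-injective. Let $x_1,\dots,x_r$ generate $\pi_1(X)$, and apply the proof of Theorem~\ref{full} to $f_1=f$ and
\[ f_2=T_{x_1}\cs\cdots\cs T_{x_r}\cs2T. \]
This $f_2$ already has the form $u_2\cs2T$. So \eqref{common} shows that some $f\circ p$ is equivalent to a connected sum of maps $T_x$. Each $T_x$ extends to a solid torus, and the pullback of a bundle by $T_x$ is the product of $S^1$ with a mapping torus.
\end{proof}

\section{Fiber bundles over $\Sigma_g$}

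\subsection{Arbitrary fibers}
Let $\G$ be a Lie group or the diffeomorphism group of a closed manifold, and let $X$ be a CW model of $B\G$. An isomorphism of $\G$-bundles over oriented surfaces is allowed to cover any orientation preserving diffeomorphism of the bases. Thus isomorphism classes of bundles are the equivalence classes of maps to $X$. We call two bundles \emph{commensurable} if their classifying maps are.

If $f$ classifies $\xi$, then $f_*$ is the monodromy $\rho\colon\pi_1(\Sigma_g)\to\pi_0(\G)$, and $G(f)$ is the monodromy group. Moreover, $\pi_2(X)=\pi_1(\G)$, and $X_H$ is the classifying space of the union of the components of $\G$ belonging to $H$. We write $c_H(\xi)$ for $c_H(f)$. Theorem~\ref{main} therefore classifies all $\G$-bundles with non-injective monodromy over surfaces of genus at least $2$, up to commensurability. If $\pi_1(\G)$ is finitely generated, no condition on the monodromy is needed.

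\subsection{Torus bundles}
An \emph{affine $T^n$-bundle} is a bundle with fiber $T^n$ and structure group $\G=T^n\rtimes SL(n;\Z)$. For $n=2$, every oriented torus bundle is of this form (see \cite{KN24}).

Let $\xi$ be such a bundle over $\Sigma_g$ with $g\geq2$, and let $H$ have finite index in its monodromy group. The pullback of $\xi$ to $\Sigma_H$ has an Euler class, the obstruction to a section, in the local coefficient cohomology $H^2(\Sigma_H;\Z^n)\cong(\Z^n)_H$. Dividing it by $|\chi(\Sigma_H)|$, we obtain
\[ e_H(\xi)\in(\Q^n)_H=\Q^n/\langle Av-v\mid A\in H,\ v\in\Q^n\rangle. \]
Regarding the monodromy $\rho$ as a map to $K(SL(n;\Z),1)$, we also have the class $c_H(\rho)\in H_2(H;\Q)$.

\begin{theorem}\label{torus}
Let $\xi_1$ and $\xi_2$ be affine $T^n$-bundles over surfaces of genus at least $2$, with monodromies $\rho_1$ and $\rho_2$. They are commensurable if and only if there exists $Q\in SL(n;\Z)$ satisfying the following conditions:
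\begin{enumerate}
\item $H=\mathrm{Im}(\rho_1)\cap Q\,\mathrm{Im}(\rho_2)Q^{-1}$ has finite index in both groups.
\item $c_H(\rho_1)=c_H(Q\rho_2Q^{-1})$.
\item $e_H(\xi_1)=Q\,e_{Q^{-1}HQ}(\xi_2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{main} applies, since $\pi_2(X)=\Z^n$. The projection $q\colon X_H\to BH$ has a section $s$, induced by $H\subset T^n\rtimes H$. Hence the exact sequence
\[ H_3(X_H)\to H_3(H)\to(\Z^n)_H\to H_2(X_H)\to H_2(H)\to0 \]
gives a splitting $H_2(X_H)=H_2(H)\oplus(\Z^n)_H$. The Euler class of the bundle classified by $f_H$ is the difference class of $f_H$ and $s\circ q\circ f_H$. Thus
\[ c_H(\xi)=\big(c_H(\rho),e_H(\xi)\big). \]
Dragging the base point along $Q$ conjugates the monodromy by $Q$ and acts on $\pi_2(X)$ by $Q$. So the conditions of Theorem~\ref{main} become (1)--(3).
\end{proof}

For $n=2$, the group $H$ is virtually free and condition (2) is empty. This is why no such invariant appears in \cite{KN24}. The uniqueness result of \cite{KN24} for surjective monodromy has the following counterpart.

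\begin{corollary}
If $n=2$ or $n\geq4$, then any two affine $T^n$-bundles over surfaces whose monodromy groups have finite index in $SL(n;\Z)$ are commensurable. For $n=3$, this holds for bundles with surjective monodromy.
\end{corollary}
\begin{proof}
The bases have genus at least $2$, because the monodromy groups are not abelian. Take $Q$ to be the identity. A subgroup $H$ of finite index acts irreducibly and nontrivially on $\Q^n$, so $(\Q^n)_H=0$. We also have $H_2(H;\Q)=0$. This is clear for $n=2$; it is known for every $H$ of finite index when $n\geq4$ \cite{BS23}, and for $H=SL(3;\Z)$ \cite{So78}.
\end{proof}

\section{Classification of surface bundles with surjective monodromy}

Let $h\geq3$. We use the following known facts.
\begin{itemize}
\item $B\Diff_+(\Sigma_h)$ is a $K(\M_h,1)$ (\cite{EE69}).
\item The signature of the total space defines an isomorphism $\sigma\colon H_2(\M_h;\Q)\to\Q$ (\cite{Me73,Ha83,KS03}).
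\item The group $\Aut^+(\pi_1(\Sigma_h))$, which is the mapping class group of $\Sigma_h$ with one marked point, has virtual cohomological dimension $4h-3$ (\cite{Ha86}).
\end{itemize}
If $f$ classifies a $\Sigma_h$-bundle $\xi$ over $\Sigma_g$ with $g\geq2$, then $\chi(E)=(2g-2)(2h-2)$ gives
\begin{equation}\label{slope}
\sigma(c(f))=(2h-2)\,\mu(\xi).
\end{equation}
If the monodromy is surjective, then automatically $g\geq2$. Its kernel is then nontrivial, and hence infinite, because $\M_h$ has torsion.

The proof of the next proposition follows Johnson's argument for the uniqueness of fiberings \cite{Jo99}.

\begin{prop}\label{genus}
Let $\xi_1$ and $\xi_2$ be as in Theorem~\ref{surface}, with total spaces $E_1$ and $E_2$. If a group $\Pi$ embeds with finite index in both $\pi_1(E_1)$ and $\pi_1(E_2)$, then $h_1=h_2$.
\end{prop}
\begin{proof}
Let $N_i$ be the intersection of $\Pi$ with the fiber subgroup of $\pi_1(E_i)$, and let $Z_i$ be the centralizer of $N_i$ in $\Pi$. Both $N_i$ and $\Pi/N_i$ are fundamental groups of closed hyperbolic surfaces. In such a group, roots are unique and every nontrivial normal subgroup has trivial centralizer.

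Conjugation gives an epimorphism $\pi_1(E_i)\to\Aut^+(\pi_1(\Sigma_{h_i}))$, whose kernel is isomorphic to the kernel of the monodromy. By the uniqueness of roots, an automorphism fixing $N_i$ pointwise is the identity. Hence $Z_i$ is the intersection of this kernel with $\Pi$. It follows that $Z_i\neq1$ and
\begin{equation}\label{vcd}
\mathrm{vcd}(\Pi/Z_i)=4h_i-3.
\end{equation}

Suppose that $N_1\not\subset N_2$. The image of $N_1$ in $\Pi/N_2$ then has trivial centralizer, so $Z_1\subset N_2$. Now $N_1\cap N_2$ centralizes the nontrivial normal subgroup $Z_1$ of $N_2$, so $N_1\cap N_2=1$. Therefore $N_1$ and $N_2$ commute, and $N_2=Z_1$. But then $\Pi/Z_1$ is a surface group, contrary to \eqref{vcd}.

Thus $N_1\subset N_2$, and by symmetry $N_1=N_2$. So $Z_1=Z_2$, and \eqref{vcd} gives $h_1=h_2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{surface}}]
Clearly (1) implies (2). The signature and the Euler characteristic are multiplicative under finite coverings, so (2) implies (3) by Proposition~\ref{genus}. By \eqref{slope} and Theorem~\ref{full}, (3) implies (1).

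Let $a\in H_2(\M_h;\Q)$ be nonzero. The inequality $\|a\|<1$ holds exactly when $c(f)=ta$ for some map $f$ and some $t>1$. Reversing the orientation of the base changes the sign of $c(f)$. So by \eqref{slope}, we have $\|a\|<1$ if and only if $|\sigma(a)|<(2h-2)t_h$, and this also holds for $a=0$. The last assertion now follows from Theorem~\ref{range}.
\end{proof}

\section{Surface bundles covered by Kodaira fibrations}

Throughout this section $h\geq3$. The pullback of a Kodaira fibration by a nonconstant holomorphic map of compact curves is again a Kodaira fibration. Together with Theorem~\ref{main}, this gives the following criterion.

\begin{prop}\label{scale}
Let $\eta$ be a Kodaira fibration of fiber genus $h$ with monodromy group $G$. Let $\xi$ be a $\Sigma_h$-bundle over a surface of genus at least $2$ whose monodromy group contains $G$ with finite index. If $c_G(\xi)=t\,c_G(\eta)$ for a rational number $t\in(0,1]$, then $\xi$ is virtually Kodaira.
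\end{prop}
\begin{proof}
It suffices to show that $\xi$ is commensurable to a Kodaira fibration. For $t=1$, it is commensurable to $\eta$ by Theorem~\ref{main}.

Let $t<1$. Take a finite covering $C'$ of the base of $\eta$ such that $b=2|\chi(C')|(1/t-1)$ is an even integer, and let $H$ be the monodromy group of the pullback of $\eta$ to $C'$. Let $q\colon C''\to C'$ be a holomorphic double covering branched at $b>0$ points. It is $\pi_1$-surjective, and
\[ |\chi(C'')|=2|\chi(C')|+b=2|\chi(C')|/t. \]
So the pullback $\eta''$ of $\eta$ to $C''$ has monodromy group $H$, and Proposition~\ref{transfer} gives
\[ c_H(\eta'')=t\,c_H(\eta)=c_H(\xi). \]
By Theorem~\ref{main}, $\xi$ is commensurable to the Kodaira fibration $\eta''$.
\end{proof}

We need one Kodaira fibration with large monodromy group and known slope. We use the classical construction of complete curves from the Satake compactification (see \cite{HM98}), with theta constants as the linear system.

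Let $\Gamma\leq\M_h$ be the preimage of Igusa's subgroup $\Gamma(4,8)\leq Sp(2h;\Z)$. It is normal, torsion-free and of finite index. The quotient $V$ of the Teichm\"uller space by $\Gamma$ is a $K(\Gamma,1)$. It is a smooth quasi-projective variety of dimension $3h-3$, and it carries a universal family of curves. Let $\lambda$ denote the first Chern class of the Hodge bundle.

\begin{prop}\label{curve}
There is a Kodaira fibration $\eta$ with monodromy group $\Gamma$ such that $c_\Gamma(\eta)$ is invariant under $\M_h/\Gamma$ and
\[ \mu(\eta)=\frac{4}{(h-1)(3h+22)}. \]
\end{prop}
\begin{proof}
We use the following facts from Igusa \cite{Ig72}. The even theta constants define a finite morphism from the Satake compactification of level $(4,8)$ to a projective space $\PP^N$. Their pairwise products are modular forms of weight one for $\Gamma(4,8)$. By the theta transformation formula, the morphism is equivariant for a projective linear action of $Sp(2h;\Z)$.

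Composing with the period map, we obtain an $\M_h/\Gamma$-equivariant morphism $\theta\colon V\to\PP^N$ with
\[ \theta^*c_1(\mathcal{O}(1))=\lambda/2\in H^2(V;\Q). \]
Its fibers are finite by Torelli's theorem. Let $Z\subset\PP^N$ be the image of the boundary of the Jacobian locus in the Satake compactification. This boundary consists of the Jacobians of normalizations of singular stable curves, and has codimension at least $2$ because $h\geq3$ (see \cite{HM98}). Thus $Z$ is an invariant algebraic set of dimension at most $3h-5$, and $\theta$ is proper over $\PP^N\setminus Z$.

Let $U$ be the set of linear subspaces $L\subset\PP^N$ of codimension $3h-4$ which miss $Z$ and are transverse to $\theta$. By Bertini's theorem, $U$ is a nonempty Zariski open subset of the Grassmannian. In particular it is connected. The preimages $\theta^{-1}(L)$ form a smooth proper family of curves over $U$, so their homology class in $V$ does not depend on $L$. Since $U$ is invariant under $\M_h/\Gamma$, so is this class.

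For a morphism from a smooth irreducible variety to $\PP^N$, the preimage of a general linear subspace of codimension less than the dimension of the image is irreducible, and its inclusion is $\pi_1$-surjective \cite[Theorem~1.1]{FL81}. We take $C=\theta^{-1}(L)$ for such a general $L\in U$, and let $\eta$ be the restriction of the universal family to $C$. This is a Kodaira fibration with monodromy group $\Gamma$, and $c_\Gamma(\eta)$ is invariant.

Put $\ell=\langle\lambda,[C]\rangle>0$. Mumford's relations \cite{Mu77} give $c_1(K_V)=13\lambda$ and $\kappa_1=12\lambda$. The normal bundle of $C$ is a sum of $3h-4$ copies of $\theta^*\mathcal{O}(1)$, so by adjunction
\[ -\chi(C)=13\ell+(3h-4)\frac{\ell}{2}=\frac{(3h+22)\ell}{2}. \]
The total space has signature $\langle\kappa_1,[C]\rangle/3=4\ell$ and Euler characteristic $(h-1)(3h+22)\ell$. This gives the slope.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{kodaira}}]
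We begin with (3). Let $\eta$ be as in Proposition~\ref{curve}. The hypothesis says exactly that $t=\mu(\xi)/\mu(\eta)$ lies in $(0,1]$. By Proposition~\ref{transfer}, the class $c_\Gamma(\xi)$ is a multiple of a transfer, so it is invariant under $\M_h/\Gamma$, as is $c_\Gamma(\eta)$. The invariant subspace of $H_2(\Gamma;\Q)$ maps isomorphically onto $H_2(\M_h;\Q)$. Hence \eqref{slope} gives $c_\Gamma(\xi)=t\,c_\Gamma(\eta)$, and $\xi$ is virtually Kodaira by Proposition~\ref{scale}.

Define $s_h$ to be the supremum of the slopes of the virtually Kodaira bundles with monodromy group $\M_h$. Since $t_h\geq\mu(\eta)$, Theorem~\ref{surface} and (3) show that $s_h\geq\mu(\eta)$. A Kodaira fibration has positive signature, and it satisfies $3\sigma\leq\chi$ by the Bogomolov--Miyaoka--Yau inequality. This proves $s_h\leq1/3$ and (2).

Finally, let $0<\mu(\xi)<s_h$. Take a virtually Kodaira bundle $\xi_0$ with monodromy group $\M_h$ and $t=\mu(\xi)/\mu(\xi_0)<1$. Let $\eta_0$ be a Kodaira fibration obtained from $\xi_0$ by a finite covering, and let $G$ be its monodromy group. By \eqref{slope} and Proposition~\ref{transfer},
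\[ c_G(\xi)=t\,c_G(\xi_0)=t\,c_G(\eta_0). \]
So (1) follows from Proposition~\ref{scale}.
\end{proof}

We end by showing that a virtually Kodaira bundle need not be complex.

\begin{theorem}\label{noncomplex}
For each $h\geq3$ and every sufficiently large $g$, there is a virtually Kodaira $\Sigma_h$-bundle over $\Sigma_g$ whose total space admits no complex structure, with either orientation.
\end{theorem}
\begin{proof}
Let $\eta$ be as in Proposition~\ref{curve}. Choose $a\in H_2(V;\Z)$ which is indivisible modulo torsion and is rationally a positive multiple of $c_\Gamma(\eta)$. Represent $a$ by a map of a surface, and make it full by adding summands $T_x$. Adding trivial handles, we obtain a full map $f_g\colon\Sigma_g\to V$ with $[f_g]=a$ for every large $g$. Let $\xi_g$ be the pullback of the universal family, and $E_g$ its total space. Since $c_\Gamma(\xi_g)=a/(2g-2)$, Proposition~\ref{scale} shows that $\xi_g$ is virtually Kodaira for large $g$.

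Suppose that $E_g$ has a complex structure. By a theorem of Hillman, Kapovich and Kotschick (see \cite[Proposition~1]{Ko99}), the extension
\[ 1\to\pi_1(\Sigma_h)\to\pi_1(E_g)\to\pi_1(\Sigma_g)\to1 \]
is then induced by a holomorphic submersion of $E_g$ onto a curve $B$ of genus $g$. Passing to the conjugate complex structure if necessary, we may assume that its fibers have the given orientation. The extension determines the monodromy. So we obtain a holomorphic map $\psi\colon B\to V$ inducing $(f_g)_*$ on fundamental groups, and $\psi_*[B]=\pm a$.

The map $\psi$ factors through the normalization of its image. Since $a$ is indivisible, $\psi$ is birational onto its image. Fix an embedding of $V$ in a projective space. The degree $d$ of the curve $\psi(B)$ depends only on $a$, and its geometric genus $g$ is at most $(d-1)(d-2)/2$. This is impossible for large $g$.
\end{proof}

\end{document}
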